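\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\Mbar}{\overline{\cM}}
\newcommand{\sH}{\mathsf H}
\newcommand{\sY}{\mathsf Y}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Dimensions of the Tautological Rings of $\Mbar_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of growth of the tautological groups $R^k(\Mbar_{g,n})$,
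uniformly in $g$, $n$ and $k$.
With $j=\min(k,3g-3+n-k)$, the logarithm of the dimension is
$(\min(j,g)+n)\log(j+1)$ up to an error $O((g+n)\log\log(g+n))$,
both in the Chow ring and in cohomology.
In particular $R^*(\Mbar_g)$ has dimension $g^{g+o(g)}$,
and in codimension $\theta g$ the exponent is $\min(\theta,1,3-\theta)g+o(g)$.
So the symmetry predicted by the Gorenstein conjecture holds to leading order,
although the conjecture itself is false.
The main step is an upper bound for cycles of small dimension.
It comes from a decomposition, by acyclic flows on dual graphs,
of the locus of curves whose components are all rational.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The size of $R^*(\Mbar_{g,n})$}

The study of tautological classes on moduli spaces of curves goes back to
Mumford \cite{mu}.
A basic question about the tautological ring
$R^*(\Mbar_{g,n})\subset A^*(\Mbar_{g,n})_\bQ$ is how large it is.
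In this paper we answer it to leading order on the logarithmic scale.

We begin with what is known.
Graber and Pandharipande \cite{gp} gave additive generators,
indexed by decorated stable graphs.
Pixton proposed a complete set of relations among them, see \cite{ppz}.
The ring is known in genus zero by Keel \cite{ke} and in genus one by
Petersen \cite{pe}.
In higher genus the linear algebra soon becomes too large.
Bergstr\"om, Canning, Petersen and Schmitt \cite{bcps} have recently
computed the ranks in cohomology for $\Mbar_5$ and $\Mbar_6$,
which add up to $1445$ and $12218$,
and all but three of the ranks for $\Mbar_7$.

There are also asymptotic results in two directions.
For fixed $g$ and large $n$, Choi and Kiem \cite{ck} study the Betti numbers
of $\Mbar_{g,n}$ and the share of the tautological classes.
For degrees that are small compared with $g$, independent boundary classes
are obtained from homological stability,
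see Pikaart \cite{pi} and Ebert--Giansiracusa \cite{eg}.
To our knowledge, the order of growth of $\dim R^*(\Mbar_g)$
has not been determined before.

The groups of cycles of small dimension present a separate difficulty.
They have very many generators and very many relations.
For example, every trivalent graph gives a zero-cycle,
and yet these cycles span a line \cite{gv1}.
The Gorenstein conjecture would have made the groups in dimension $d$ and in
codimension $d$ dual to each other.
It was disproved by Petersen and Tommasi \cite{pt},
and Canning \cite{ca} showed that it fails whenever $g\ge2$ and $2g+n\ge24$.
So cycles of small dimension have to be estimated directly.

\subsection{Bipartite graphs and test cycles}

For the lower bound we construct a large family of bipartite stable graphs.
In the corresponding strata we keep the components on one side fixed and
smooth, and let the components on the other side vary.
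The fixed components are chosen so large that no degeneration of the moving
ones can imitate them.
The intersection matrix of the strata with these test cycles is then diagonal.

\subsection{Flows on stable graphs}

By the results of Graber--Vakil \cite{gv2} and Faber--Pandharipande \cite{fp},
tautological cycles of small dimension are supported on curves with many
rational components.
We use this to reduce the upper bound to an estimate for the Betti numbers of
the closed locus $Z_{g,n}\subset\Mbar_{g,n}$ of curves whose components all
have geometric genus zero.

To obtain this estimate we equip each curve with an acyclic flow on its dual
graph.
This does not change the cohomology,
but the enlarged space breaks into pieces to which Artin's vanishing theorem
applies.
The resulting statement, Proposition \ref{prop-diagrams}, is modelled on the
Degree Theorem of Hatcher and Vogtmann \cite{hv} for spaces of graphs with a
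base point, which they prove by a different method.

\subsection{Statement of the results}

We work over $\bC$ with rational coefficients, and assume $2g-2+n>0$.
We write $RH^k$ for the image of $R^k$ in $H^{2k}$, and we put $N=g+n$.
The letter $C$ denotes an absolute constant, which may change from line to line.
The constants implied by $O(\cdot)$ are also absolute.

\subsubsection{The dimension in each degree}

\begin{Theorem}\label{thm-main}
Let $N\ge3$, $0\le k\le 3g-3+n$ and $j=\min(k,\,3g-3+n-k)$. Then
\[
\frac{(j+1)^{\min(j,g)+n}}{(\log N)^{CN}}
\le \dim RH^k(\Mbar_{g,n})\le \dim R^k(\Mbar_{g,n})
\le C^N (j+1)^{\min(j,g)+n}.
\]
\end{Theorem}

The bounds are the same in complementary degrees,
and the same in the Chow ring and in cohomology.

\subsubsection{The total dimension and the unpointed case}

The following statements are immediate from Theorem \ref{thm-main}.
They also hold for $RH^*$.

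\begin{Corollary}
We have $\log\dim R^*(\Mbar_{g,n})=N\log N+O(N\log\log N)$.
If $g\to\infty$ and $k/g\to\theta\in[0,3]$, where $0\le k\le 3g-3$, then
\[
\frac{\log\dim R^k(\Mbar_g)}{g\log g}\longrightarrow\min(\theta,\,1,\,3-\theta).
\]
\end{Corollary}

For comparison, the Harer--Zagier formula \cite{hz} gives
$\log|\chi(\cM_g)|\sim 2g\log g$.
The next result shows that the error term in Theorem \ref{thm-main}
has the correct order.

\begin{Proposition}\label{prop-sharp}
We have $\log\dim R^g(\Mbar_g)=g\log g-2g\log\log g+O(g)$ as $g\to\infty$.
\end{Proposition}

\subsubsection{Curves with rational components}

The topological estimate behind the upper bound is as follows.

\begin{Theorem}\label{thm-Z}
For $n\ge1$ and $i\ge0$ we have
\[
\dim H^i(Z_{g,n})\le C^N\cdot\min(\lfloor i/2\rfloor,g)!\cdot(i+1)^n .
\]
\end{Theorem}

\subsection{Plan of the paper}

Notation and known results are collected in \S\ref{sec-pre}.
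The lower bound is proved in \S\ref{sec-lower}.
In \S\ref{sec-flows} we introduce flows and prove Theorem \ref{thm-Z}.
We deduce the upper bound and Proposition \ref{prop-sharp} in \S\ref{sec-upper}.

\section{Preliminaries on Stable Graphs and Tautological Classes}
\label{sec-pre}

This section fixes our conventions and states the results on tautological
classes that we use.

\subsection{Stable graphs}

The legs of a stable graph $\Gamma$ of type $(g,n)$ are labelled by $1,\dots,n$.
They count as half-edges, but they do not belong to the set $E(\Gamma)$ of edges.
A vertex $v$ has a genus $g_v$, a valence $\val_v$, and a \emph{mass}
\[
\mu(v)=2g_v-2+\val_v>0 .
\]
When edges are contracted, the mass of a new vertex is the sum of the masses
of its preimages.
The total mass is $2g-2+n$.
The graph has at most $2N$ vertices, $3N$ edges and $6N$ half-edges.

We write $\Mbar_\Gamma=\prod_v\Mbar_{g_v,\val_v}$,
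and $\xi_\Gamma:\Mbar_\Gamma\to\Mbar_{g,n}$ for the gluing map.
We call $\Gamma$ \emph{rational} if all $g_v$ are zero.
The rational graphs are the dual graphs of the curves in $Z_{g,n}$.
In a contraction between two rational graphs, the contracted edges form a forest.

\subsection{Decorated strata}

A \emph{decorated stratum} is a class $\xi_{\Gamma*}(\prod_v\gamma_v)$,
where $\gamma_v$ is a monomial in the $\kappa$ and $\psi$ classes at $v$.
We put $R_d(\Mbar_{g,n})=R^{3g-3+n-d}(\Mbar_{g,n})$.

\begin{Theorem}[{\cite[Appendix A]{gp}}]\label{thm-gp}
The decorated strata span $R^*(\Mbar_{g,n})$. Moreover,
\begin{equation}\label{eq-gp}
\xi_\Gamma^*\,\xi_{\Gamma'*}1=\sum_G \xi_{G\to\Gamma*}\prod_e(-\psi_e'-\psi_e'').
\end{equation}
The sum is over isomorphism classes of stable graphs $G$ with contractions
onto $\Gamma$ and $\Gamma'$ such that no edge is contracted by both.
The product is over the edges contracted by neither,
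and $\psi_e',\psi_e''$ are the classes at the two halves of $e$.
\end{Theorem}

\begin{Theorem}[{\cite[Proposition 2]{fp}}]\label{thm-fp}
A monomial in the $\kappa$ and $\psi$ classes on $\Mbar_{g,n}$ of degree at
least $\max(g,1)$ is, in the Chow ring, a linear combination of decorated
strata whose graphs have at least one edge.
\end{Theorem}

Apply Theorem \ref{thm-fp} at the vertices for as long as possible.
The number of edges is bounded, so the process stops.
Hence $R^*(\Mbar_{g,n})$ is spanned by the decorated strata with
\begin{equation}\label{eq-star}
\gamma_v=1\ \text{ if } g_v=0,\qquad \deg\gamma_v\le g_v-1\ \text{ if } g_v>0 .
\end{equation}

\subsection{Ordered trees and monomial modules}

An \emph{ordered tree} is a tree with unlabelled legs,
together with a linear order on the half-edges at each vertex.
By the Catalan bound for plane trees, there are at most $C^m$ sequences of
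ordered trees with at most $m$ vertices and half-edges in total.

A representation of a finite group $H$ is \emph{monomial with basis $X$}
if it is a direct sum of lines, indexed by a finite $H$-set $X$,
which $H$ permutes accordingly.
Each orbit spans a cyclic module.
So by semisimplicity, every subquotient $W$ of such a module satisfies
\begin{equation}\label{eq-monomial}
W\subset\bQ[H]^{\oplus|X/H|},\qquad \dim W^H\le|X/H| .
\end{equation}
For graded modules we apply this in each degree.
We regard $\bQ[S_m]$ as the vector space spanned by the linear orders on $m$
letters.

\begin{Lemma}\label{lem-arnold}
For $m\ge2$, the $S_m$-module $H^p(\cM_{0,m+1})$ is a subquotient of a monomial
module whose basis is the set of partitions of $\{1,\dots,m\}$ into $m-p$
linearly ordered blocks.
For $m\ge3$, the module $H_c^*(\cM_{0,m})$ embeds in $2^m$ copies of $\bQ[S_m]$.
\end{Lemma}

\begin{proof}
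The space of $m$ distinct labelled points in $\bC$ is the product of
$\cM_{0,m+1}$ and the affine group.
So $H^*(\cM_{0,m+1})$ embeds in its cohomology by pullback.
By Arnold \cite{ar}, that cohomology is spanned by the products of the forms
$d\log(z_a-z_b)$ over the edges of forests,
and Arnold's three-term relation rewrites each tree as a combination of paths.
This proves the first statement.

The forgetful map $\cM_{0,m+1}\to\cM_{0,m}$ has a continuous section,
so it is injective on cohomology.
Since $m$ has at most $2^m$ partitions, the second statement follows from
\eqref{eq-monomial} and Poincar\'e duality.
\end{proof}

\section{Independent Strata Classes}
\label{sec-lower}

Here we prove the lower bound in Theorem \ref{thm-main}.
We first describe a family of graphs, then compute its intersection matrix,
and finally count its members.

\subsection{A family of bipartite graphs}

Put $L=\lceil30\log N\rceil$ and $m=\min(j,g)$.
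The class $\kappa_1$ is ample \cite{co}, so $RH^k\ne0$.
This proves the lower bound when $j<L$.
From now on let $j\ge L$, and set
\[
V=\lfloor j/L\rfloor,\qquad
K=\max\Big(0,\Big\lfloor\frac{m}{2V}\Big\rfloor-2\Big),\qquad r=2VK .
\]
Since $j\le3N/2$, we have $10V\le N/2\le\max(g,n)$.
We also have
\begin{equation}\label{eq-param}
K\le L,\qquad j+1\le2VL,\qquad m-6V\le r\le\max(0,m-4V).
\end{equation}

Take vertices $A_1,\dots,A_V$ and $B_1,\dots,B_{2V}$.
Join them into a tree by the path $B_1A_1B_2A_2\cdots B_VA_V$
and the edges $A_sB_{V+s}$ for $1\le s\le V$.
Then carry out the following steps.
\begin{itemize}
\item[1)]
Attach $2K$ new half-edges to each $A_s$ and $K$ new half-edges to each $B_s$.
Join the $r$ new half-edges on the $A$ side to the $r$ new half-edges on the
$B$ side by an arbitrary bijection.
\item[2)]
If $g\ge n$, give each $A_s$ genus $2$ and each $B_s$ genus $1$.
If $g<n$, give all vertices genus $0$, and attach four legs to each $A_s$ and
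three legs to each $B_s$, using the first $10V$ labels in a fixed way.
\item[3)]
Distribute the remaining legs arbitrarily among the $A_s$.
Increase the genus of $A_1$ until the total genus is $g$.
\end{itemize}
The inequalities above show that enough genus and enough legs are available.
Let $\cB$ be the set of isomorphism classes of stable graphs obtained in this way.
Each of them has $E=r+3V-1\le j$ edges, and
\begin{equation}\label{eq-mass}
\mu(A_s)\ge2K+4>K+3\ge\mu(B_t)\qquad\text{for all }s,t .
\end{equation}
The masses of the $B_t$ do not depend on the choices made.
Hence the total mass of the $A$-vertices is the same for all graphs in $\cB$.

\subsection{The intersection matrix}

For $\Gamma\in\cB$, choose a smooth pointed curve at each $A$-vertex.
This defines
\[
T_\Gamma=\{\mathrm{point}\}\times\prod_t\Mbar_{g_{B_t},\val_{B_t}}\subset\Mbar_\Gamma .
\]
A $B$-vertex with $s$ edges contributes $\Mbar_{1,s}$ or $\Mbar_{0,s+3}$,
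so $\dim T_\Gamma=E$.

\begin{Proposition}\label{prop-diagonal}
For $\Gamma,\Gamma'\in\cB$, the number
$\int_{T_\Gamma}\xi_\Gamma^*\xi_{\Gamma'*}1$ is nonzero if and only if
$\Gamma=\Gamma'$.
\end{Proposition}

\begin{proof}
Consider a term $G$ of \eqref{eq-gp} whose support meets $T_\Gamma$.
The curves at the $A$-vertices are smooth.
So $G$ arises from $\Gamma$ by degenerating $B$-vertices only,
and the $A$-vertices of $\Gamma$ are vertices of $G$.

By \eqref{eq-mass}, the contraction $G\to\Gamma'$ sends these vertices to
$A$-vertices of $\Gamma'$.
They already account for the whole mass of the $A$-vertices of $\Gamma'$.
So all the other vertices of $G$ are sent to $B$-vertices.
An edge of $G$ incident to an $A$-vertex is therefore not contracted.
Every other edge is contracted,
because $\Gamma'$ has no edge with both ends on the $B$ side.
Thus $G\to\Gamma$ and $G\to\Gamma'$ contract the same edges.
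No edge is contracted by both, so both maps are isomorphisms.

The $\psi$ classes at the $A$-vertices vanish on $T_\Gamma$.
For $\Gamma=\Gamma'$ we therefore obtain $(-1)^E|\Aut(\Gamma)|$ times a product
of integrals
\[
\int_{\Mbar_{1,s}}\psi_1\cdots\psi_s=\frac{(s-1)!}{24}
\qquad\text{or}\qquad
\int_{\Mbar_{0,s+3}}\psi_1\cdots\psi_s=s!\,,
\]
and this is nonzero.
\end{proof}

\subsection{The lower bound}

By Proposition \ref{prop-diagonal}, the classes $\xi_{\Gamma*}1$ with
$\Gamma\in\cB$ are independent in $RH^E$.
Since $E\le k\le3g-3+n-E$, the hard Lefschetz theorem shows that they stay
independent after multiplication by $\kappa_1^{k-E}$.

A graph with named vertices arises from at most
$((2K)!)^V(K!)^{2V}\le(2L)^{2r}$ of the bijections in step 1).
The vertices of a graph can be named in at most $(3V)!$ ways.
Therefore
\begin{equation}\label{eq-lower}
\dim RH^k(\Mbar_{g,n})\ge|\cB|\ge\frac{r!\cdot V^{\,n-10V}}{(3V)!\,(2L)^{2r}} .
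\end{equation}
Now $r!\ge(j+1)^re^{-j-1}$ and $V\log N=O(N)$.
Together with \eqref{eq-param} this gives
\[
\log|\cB|\ge(m+n)\log(j+1)-O(N\log L),
\]
which is the lower bound in Theorem \ref{thm-main}.

\section{Acyclic Flows and the Cohomology of $Z_{g,n}$}
\label{sec-flows}

This section is devoted to the proof of Theorem \ref{thm-Z}.
We assume $n\ge1$.
Let $\iota$ denote the inclusion $\cM_{g,n}\to\Mbar_{g,n}$, and put
\[
\cF=R\iota_*\bQ,\qquad \sH^i_{g,n}=H^i(Z_{g,n},\cF|_{Z_{g,n}}).
\]
Thus $\sH^*_{g,n}$ is the cohomology of the set of smooth curves close to
$Z_{g,n}$.
See \cite{hp} for the relation of this set to handlebody groups,
which we do not need.
We first estimate these groups, and return to $H^*(Z_{g,n})$ in
\S\ref{sec-count}.

\subsection{The space of acyclic flows}

Let $G$ be a rational graph.
Its \emph{root} $v_0$ is the vertex carrying the first leg.

\begin{Definition}\label{def-flow}
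A \emph{flow} on $G$ is a real $1$-chain $f$ on its edges whose net inflow at
each vertex $v\ne v_0$ equals $\mu(v)$.
We orient each edge with nonzero flow in the direction of the flow,
and leave the other edges unoriented.
The flow is \emph{acyclic} if this partial orientation has no directed cycle.
A directed loop counts as a cycle.
\end{Definition}

Every vertex other than the root has an incoming edge.
So for an acyclic flow every vertex is reached from the root by a directed path,
and the root has no incoming edge.

The flows on $G$ form an affine space over $H_1(G,\bR)$.
Since mass is additive, a contraction of rational graphs identifies their spaces
of flows.
These spaces thus form a flat affine bundle over the orbispace $Z_{g,n}$.
Let $\widetilde Z$ be the subspace of pairs $(x,f)$ such that $f$ is acyclic on
the dual graph of $x$.

\begin{Lemma}\label{lem-fibres}
The projection $\pi:\widetilde Z\to Z_{g,n}$ is proper and has contractible
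fibres.
Hence $\sH^*_{g,n}=H^*(\widetilde Z,\pi^*\cF)$.
\end{Lemma}

\begin{proof}
A directed cycle survives a small change of $f$.
After contraction of a forest it becomes a nonempty closed directed walk.
So $\widetilde Z$ is closed in the affine bundle.
An acyclic flow is at most $2g-2+n$ on each edge, so $\pi$ is proper.

The equations $f_e=0$, for the edges $e$ that are not bridges,
define an essential hyperplane arrangement in the space of flows.
The face containing $f$ is unbounded exactly when some nonzero $1$-cycle is
compatible with the partial orientation of $f$,
that is, when $f$ has a directed cycle.
So the fibre of $\pi$ is the union of the bounded faces.
For an essential affine arrangement this union is contractible
\cite[Theorem 4.5.7]{om}.
The last statement follows by proper base change.
\end{proof}

\subsection{Decomposition by reduced graphs}
\label{sec-reduced}

Fix an acyclic flow.
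Call an oriented edge \emph{solitary} if it is the only edge entering its head.
Any set of solitary edges is a forest.
Each tree of this forest is directed away from one vertex,
and all edges entering the tree end at that vertex.
Contracting solitary edges therefore preserves acyclicity.

When all solitary edges are contracted, we obtain a partially oriented graph in
which each vertex $v\ne v_0$ has $a_v\ge2$ incoming edges.
We call such a graph \emph{reduced}.
For a reduced graph $G$, let $X_G\subset\widetilde Z$ be the set of points whose
reduction is isomorphic to $G$.

\begin{Example}
Consider the rational graph of type $(1,2)$ with two vertices joined by two edges.
A flow is a pair with $f_1+f_2=1$, and it is acyclic when $f_1,f_2\ge0$.
In the interior of this segment the graph is reduced.
At either endpoint one edge is solitary,
and the reduction is a single vertex with an unoriented loop.
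\end{Example}

To put the sets $X_G$ in order, let $P(v)$ be the number of directed paths from
$v_0$ to $v$, with $P(v_0)=1$, and define
\[
\Phi(G,f)=\sum_v\mu(v)P(v).
\]

\begin{Lemma}\label{lem-Phi}
Let $G\to G'$ be a contraction of rational graphs with acyclic flows $f$ and $f'$.
Suppose that every uncontracted edge oriented by $f$ is oriented in the same way
by $f'$.
Then $\Phi(G,f)\le\Phi(G',f')$.
Equality holds if and only if the two partial orientations agree on the
uncontracted edges and all the contracted edges are solitary.
\end{Lemma}

\begin{proof}
A directed path from $v_0$ to $v$ maps to a directed path in $G'$ ending at the
image of $v$.
It is determined by its image, since paths in the contracted trees are unique.
Mass is additive, so the inequality follows.
Equality means that every directed path from the root to a vertex $v'$ of $G'$
lifts to a directed path to each preimage of $v'$.

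Suppose that this is the case.
Let $e$ be an edge of $G'$ entering $v'$, and let $T$ be the tree contracted to
$v'$.
The edge $e$ is the last edge of a directed path from the root.
So it has the same orientation in $G$, and $T$ is directed away from its head.
In particular all edges entering $T$ have the same head.
The same argument with the empty path shows that the tree containing $v_0$ is
directed away from $v_0$.
So all the contracted edges are solitary.
The converse follows from the description of solitary edges given above.
\end{proof}

For $a\ge2$ and $a+b\ge3$, let $Y_{a,b}\subset\Mbar_{0,a+b}$ be the open set of
curves whose first $a$ markings lie on a single component.
For a reduced graph $G$, put $Y_{v_0}=\Mbar_{0,\val_{v_0}}$.
For $v\neq v_0$ put $Y_v=Y_{a_v,\val_v-a_v}$,
with the incoming half-edges as the first markings.
Let $\sigma_G$ be the set of flows that induce the given partial orientation of
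$G$.
We only consider graphs for which it is nonempty.
It is then a relatively open convex set,
whose dimension is the first Betti number of the oriented subgraph:
\begin{equation}\label{eq-dimsigma}
\dim\sigma_G=\sum_{v\ne v_0}(a_v-1).
\end{equation}

\begin{Lemma}\label{lem-pieces}
The sets $\{\Phi\le c\}$ are closed in $\widetilde Z$,
and each $X_G$ is open and closed in a level set of $\Phi$. Moreover
\[
X_G\cong\Big[\Big(\sigma_G\times\prod_vY_v\Big)\Big/\Aut(G)\Big],
\]
where automorphisms are required to preserve the partial orientation.
\end{Lemma}

\begin{proof}
Lemma \ref{lem-Phi} shows that $\Phi$ is constant on $X_G$.
It also applies to a point of $\widetilde Z$ and any sufficiently close point.
So $\Phi$ is lower semicontinuous,
and close points with the same value of $\Phi$ have the same reduction.
This proves the first sentence.

Take a point of $\sigma_G\times\prod_vY_v$.
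At each $v$, consider the component carrying the incoming edges,
or the first leg if $v=v_0$.
A branch pointing away from this component has positive mass,
and no edge of $G$ enters it.
So all the new edges are directed away from this component and are solitary,
and the glued point lies in $X_G$.
Every point of $X_G$ is obtained in this way,
once for each identification of its reduction with $G$.

Finally, by the equality case of Lemma \ref{lem-Phi},
the set $\sigma_G\times\prod_vY_v$ is the full preimage of $X_G$ in the compact
space $\overline{\sigma}_G\times\Mbar_G$.
The map to $X_G$ is therefore proper,
and so it identifies $X_G$ with the quotient.
\end{proof}

\subsection{The contribution of a vertex}

Put $\sY^i_{a,b}=H^i_c(Y_{a,b},\cF)$.

\begin{Lemma}\label{lem-Y}
Let $m=a+b$. Then $\sY^i_{a,b}=0$ for $i<m-3$.
As a module over $S_a\times S_b$, the space $\sY^*_{a,b}$ embeds in $C_0^m$
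copies of $\bQ[S_m]$, where $C_0$ is an absolute constant.
\end{Lemma}

\begin{proof}
Let $U$ be the space of tuples $(z_1,\dots,z_a,w_1,\dots,w_b)$ in $\mathbb P^1$,
up to projective equivalence, such that the $z_s$ are distinct from each other
and from the $w_t$.
For $a=2$ it is a torus, and for $a\ge3$ it is the complement of a union of
hyperplanes in an affine space.
So $U$ is smooth and affine of dimension $m-3$.

It is also the locus of smooth curves in Hassett's space \cite{ha} with weights
$(1,\dots,1,\epsilon,\dots,\epsilon)$,
and its preimage under the reduction morphism is $Y_{a,b}$.
Hence $Y_{a,b}\to U$ is proper.
Let $\iota':\cM_{0,m}\to U$ be the inclusion.
By Verdier duality,
\[
\sY^i_{a,b}=H^i_c(U,R\iota'_*\bQ)\cong H^{2(m-3)-i}(U,\iota'_!\bQ)^\vee .
\]
By Artin's theorem, a constructible sheaf on an affine variety has no cohomology
above the dimension of the variety, see \cite{di}.
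This proves the vanishing.

Now stratify $Y_{a,b}$ by dual trees $T$.
On the stratum of $T$, the cohomology sheaves of $\cF$ are constant,
with fibre $\Lambda^*\bQ^{E(T)}$.
So $\sY^*_{a,b}$ is a subquotient of
\[
\bigoplus_T\Lambda^*\bQ^{E(T)}\otimes\bigotimes_{w\in T}H^*_c(\cM_{0,\val_w}).
\]
By Lemma \ref{lem-arnold}, this embeds in a monomial module.
A basis element consists of an ordered stable tree with labelled legs,
a subset of its edges, and one of $2^{\val_w}$ colours at each vertex $w$.
Such a tree has at most $3m$ half-edges, so there are at most $C^m$ orbits.
Apply \eqref{eq-monomial}.
\end{proof}

\subsection{Diagrams}

\begin{Definition}\label{def-diagram}
A \emph{diagram} of type $(g,n)$ is a reduced graph $G$ of type $(g,n)$
together with the following data:
\begin{itemize}
\item[1)] a subset of $E(G)$;
\item[2)] at each vertex $v\ne v_0$, a linear order of the half-edges and one of
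$C_0^{\val_v}$ colours;
\item[3)] a partition of the half-edges at $v_0$, other than the first leg,
into linearly ordered blocks.
\end{itemize}
Its \emph{weight} is
$\sum_{v\ne v_0}(\val_v-2)+\sum_{\text{blocks }\beta}(|\beta|-1)$.
\end{Definition}

\begin{Proposition}\label{prop-diagrams}
Let $S_{n-1}$ permute the legs other than the first.
Then $\sH^i_{g,n}$ is a subquotient of a monomial $S_{n-1}$-module whose basis is
a set of isomorphism classes of diagrams of weight at most $i$.
\end{Proposition}

\begin{proof}
By Lemmas \ref{lem-fibres} and \ref{lem-pieces},
the group $\sH^i_{g,n}$ is a subquotient of $\bigoplus_GH^i_c(X_G,\pi^*\cF)$.

The complex $\cF$ is the direct image of the constant sheaf on the real oriented
blow-up of $\Mbar_{g,n}$ along its boundary.
The pullback of this blow-up to $\Mbar_G$ is a principal $(S^1)^{E(G)}$-bundle
over the product of the blow-ups of the factors.
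We apply the Leray spectral sequence of this bundle and the K\"unneth formula.
They show that $H^*_c(X_G,\pi^*\cF)$ is a subquotient of the $\Aut(G)$-invariants
in
\[
H^*_c(\sigma_G)\otimes\Lambda^*\bQ^{E(G)}\otimes H^*(\cM_{0,\val_{v_0}})
\otimes\bigotimes_{v\ne v_0}\sY^*_{a_v,\val_v-a_v}.
\]
By \eqref{eq-dimsigma} and Lemma \ref{lem-Y},
a term involving $H^p(\cM_{0,\val_{v_0}})$ has degree at least
\[
p+\sum_{v\ne v_0}\big((a_v-1)+(\val_v-3)\big)\ \ge\ p+\sum_{v\ne v_0}(\val_v-2).
\]

Replace the vertex factors by the monomial modules of Lemmas \ref{lem-arnold}
and \ref{lem-Y}.
The result is monomial, and its basis consists of the diagrams on $G$.
The right-hand side of the last inequality is the weight of the diagram.
The invariants have a basis indexed by some of the $\Aut(G)$-orbits.
After summing over $G$, all these steps are $S_{n-1}$-equivariant.
\end{proof}

\subsection{The Betti numbers of $Z_{g,n}$}
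\label{sec-count}

\begin{proof}[Proof of Theorem \ref{thm-Z}]
Filter $\Mbar_{g,n}$ by the number of nodes.
The Gysin triangles exhibit the constant sheaf as a successive extension of the
complexes $R\iota_{\Gamma*}\bQ[-2|E(\Gamma)|]$.
Here $\Gamma$ runs over all stable graphs of type $(g,n)$,
and $\iota_\Gamma$ is the inclusion of the locally closed stratum of $\Gamma$.
Now restrict to $Z_{g,n}$.
The map $\xi_\Gamma$ is finite and $\xi_\Gamma^{-1}(Z_{g,n})=\prod_vZ_{g_v,\val_v}$.
Therefore
\begin{equation}\label{eq-gysin}
\dim H^i(Z_{g,n})\le\sum_\Gamma
\dim\Big(\bigotimes_v\sH^*_{g_v,\val_v}\Big)^{\Aut(\Gamma)}_{\text{degree }i-2|E(\Gamma)|}.
\end{equation}

Choose a spanning tree in each $\Gamma$.
At each vertex, the half-edge that points towards the first leg along this tree
will play the role of the first leg.
We replace $\Aut(\Gamma)$ by the subgroup fixing these half-edges,
and apply Proposition \ref{prop-diagrams} and \eqref{eq-monomial}.
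Then \eqref{eq-gysin} is at most the number of isomorphism classes of the
following \emph{configurations}:
a graph $\Gamma$, a spanning tree, and a diagram at each vertex of $\Gamma$,
such that the total weight $w$ satisfies
\begin{equation}\label{eq-budget}
2|E(\Gamma)|+w\le i .
\end{equation}

To count the configurations we \emph{open} each diagram.
This means that we delete its first leg and replace its root by one vertex for
each block.
Let $c$ be a connected component of an opened diagram.
Denote by $r_c$ its first Betti number, by $\ell_c$ its number of legs,
and by $w_c$ its contribution to the weight.
It contains at least one block, so
\begin{equation}\label{eq-component}
2r_c-2+\ell_c=\sum_{u\in c}(\val_u-2)\le w_c-1 .
\end{equation}

Cut $r_c$ edges in each $c$ to make it a tree.
Each diagram becomes a sequence of ordered trees.
List the vertices of $\Gamma$ breadth first along the spanning tree,
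taking the children of a vertex in the order in which their half-edges occur in
its sequence.
A configuration is then determined by three pieces of data.

1) The first piece is the list of sequences of ordered trees, with markings.
We record which vertices are blocks, and the colours, orientations and subsets of
edges of the diagrams.
We also record whether a loose half-edge belongs to a cut edge,
to an edge of the spanning tree of $\Gamma$, to another edge of $\Gamma$,
or is a leg of $\Gamma$.
Inserting the graphs of the diagrams into the vertices of $\Gamma$ gives a stable
graph of type $(g,n)$, so there are at most $6N$ half-edges.
Hence there are at most $C^N$ possibilities.
These data determine the spanning tree of $\Gamma$.

2) The second piece is the pairing of the cut half-edges in each $c$,
and the pairing that gives the other $b=b_1(\Gamma)$ edges of $\Gamma$.
Since $b+\sum_cr_c\le g$, the number of choices is at most
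\[
(2b-1)!!\prod_c(2r_c-1)!!\le4^g\,x!\,,\qquad x=b+\sum_c\max(r_c-1,0).
\]
We have $x\le g$.
By \eqref{eq-component} and \eqref{eq-budget} we also have
$x\le|E(\Gamma)|+w/2\le i/2$.

3) The third piece is the position of the labels $2,\dots,n$.
By \eqref{eq-component}, the components of positive weight have at most $2w$ legs
in total.
A component of weight zero that has a leg is a single block of size one.
Such components at the same vertex of $\Gamma$ are interchangeable,
so for a label on one of them it is enough to name the vertex.
Each label thus has at most $2w+|E(\Gamma)|+1\le2i+1$ possible positions.

The theorem follows by multiplying the three bounds.
\end{proof}

\section{Upper Bounds for the Tautological Groups}
\label{sec-upper}

We now bound the tautological groups in terms of the codimension,
and then in terms of the dimension.
The two bounds together give the upper bound in Theorem \ref{thm-main}.

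\subsection{The bound in terms of the codimension}

\begin{Proposition}\label{prop-codim}
We have $\dim R^k(\Mbar_{g,n})\le C^N(k+1)^{\min(k,g)+n}$.
\end{Proposition}

\begin{proof}
We count the decorated strata of codimension $k\le3N$.
The graph has at most $k+1$ vertices, and its first Betti number $b$ is at most
$\min(k,g)$.
Cut $b$ edges to obtain a tree.
There are at most $C^N$ choices for this tree and the genera of its vertices.
There are at most $2^bb!$ ways to restore the cut edges,
and at most $(k+1)^n$ ways to place the legs.
Finally, there are at most $C^N$ choices for the monomials $\gamma_v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-sharp}]
The lower bound is \eqref{eq-lower} with $n=0$ and $j=g$.

For the upper bound, consider the graphs with $\nu$ vertices and at most $g$ edges.
Their first Betti number $b$ is at most $g+1-\nu$.
Put $y=1+\nu^2/g$.
The number of ways to add $b$ edges to a spanning tree is at most
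\[
\binom{\nu^2+b}{b}\le\frac{(\nu^2+g)^b}{b!}\le e^gy^{g+1-\nu}.
\]
Write $\nu=tg/\log g$.
If $t\le1$, then $y^{g+1-\nu}\le(Cg/\log^2g)^g$.
If $t\ge1$ and $g$ is large, then $\sqrt g\le y\le2t^2g/\log^2g$, and so
\[
y^{g+1-\nu}\le\sqrt g\,\big(t^2e^{-t/2}\big)^g\Big(\frac{2g}{\log^2g}\Big)^g
\le\Big(\frac{Cg}{\log^2g}\Big)^g .
\]
All the other choices contribute a factor $C^g$.
\end{proof}

\subsection{Strata with rational components}

Let $Q_d(g,n)\subset R_d(\Mbar_{g,n})$ be the image of $A_d(\Mbar_{0,2g+n})$
under the map that glues $g$ pairs of markings.
It contains the classes of all $d$-dimensional strata with rational graphs.

\begin{Lemma}\label{lem-Q}
We have $\dim Q_d(g,n)\le\dim H_{2d}(Z_{g,n})$.
\end{Lemma}

\begin{proof}
Let $Z$ be the coarse space of $Z_{g,n}$, and let $W_0=\Mbar_{0,2g+n}$.
The gluing map $W_0\to Z$ is surjective.
A point of $W_0\times_ZW_0$ is represented by a curve with rational dual graph $G$,
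together with two ways of cutting $g$ edges of $G$ to obtain a tree and of
labelling the cut half-edges.
Let $W_1$ be the disjoint union of the varieties $\Mbar_G$ over all such
combinatorial data.
It is smooth and projective, and it has a surjective map
$(p_1,p_2):W_1\to W_0\times_ZW_0$.

The varieties $W_0$ and $W_1$ are the first terms of a proper hypercovering of $Z$
by smooth projective varieties.
By Deligne \cite[\S8.2]{de}, the spectral sequence of such a hypercovering
degenerates at $E_2$.
So the sequence
\[
H_{2d}(W_1)\xrightarrow{\ p_{1*}-p_{2*}\ }H_{2d}(W_0)\longrightarrow H_{2d}(Z)
\]
is exact.
By Keel \cite{ke}, the cycle map $A_d(W_0)\to H_{2d}(W_0)$ is an isomorphism,
and the homology of $W_1$ is spanned by algebraic cycles.
A class in $A_d(W_0)$ that vanishes in $H_{2d}(Z)$ is therefore equal to
$p_{1*}\beta-p_{2*}\beta$ for some $\beta\in A_d(W_1)$.
Such a class also vanishes in $A_d(\Mbar_{g,n})$.
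\end{proof}

Combining this lemma with Theorem \ref{thm-Z}, we obtain for $n\ge1$:
\begin{equation}\label{eq-Q}
\dim Q_d(g,n)\le C^{g+n}(d+1)^{\min(d,g)+n}.
\end{equation}

\subsection{The bound in terms of the dimension}

\begin{Theorem}\label{thm-dim}
We have $\dim R_d(\Mbar_{g,n})\le C^N(d+1)^{\min(d,g)+n}$.
\end{Theorem}

\begin{proof}
We may assume $d\le3N$.
The pushforward $R_d(\Mbar_{g,1})\to R_d(\Mbar_g)$ is surjective,
so we may also assume $n\ge1$.

Take a decorated stratum of dimension $d$ that satisfies \eqref{eq-star}.
Contract all the edges with both ends at vertices of genus zero.
The resulting stable graph $\Gamma$ has vertices of two kinds.
An \emph{old} vertex $v$ has positive genus and carries a monomial $\gamma_v$,
which is a class of dimension
\[
d_v\ge2g_v-2+\val_v\ge\val_v .
\]
A \emph{new} vertex $u$ carries a class in $Q_{d_u}(g_u,\val_u)$.
Every edge has an end at an old vertex.

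Put $d'=\sum_vd_v$, so that $\sum_ud_u=d-d'$.
There are at most $d'$ half-edges at old vertices.
Hence $\Gamma$ has at most $d'$ edges and at most $d'+1$ vertices.
By \eqref{eq-Q},
\begin{equation}\label{eq-sum}
\dim R_d(\Mbar_{g,n})\le C^N\sum\ \prod_u(d+1)^{\min(d_u,g_u)}(d_u+1)^{\val_u}.
\end{equation}
The sum is over the graphs $\Gamma$ with their two kinds of vertices,
the monomials $\gamma_v$, and the numbers $d_u$.
We regard $(d_u+1)^{\val_u}$ as a factor $d_u+1$ for each half-edge at $u$.

Choose a rooted spanning tree of $\Gamma$.
For each edge outside the tree, mark one end that lies at an old vertex.
Now fix the tree, the kind, genus and dimension of each vertex,
and the half-edges at the old vertices with their marks and monomials.
There are at most $C^N$ choices for these data.
The rest of the sum is estimated as follows.
\begin{itemize}
\item[1)]
The half-edges leading from new vertices to their parents contribute at most
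$\prod_u(d_u+1)\le2^d$.
\item[2)]
A half-edge leading from a new vertex to a child contributes at most $d+1$.
The child is an old vertex.
\item[3)]
For each edge outside the tree we sum over the position of its unmarked end.
For each of the $n$ labels we sum over the position of its leg.
Each of these sums contributes at most $d'+\sum_u(d_u+1)\le2d+1$.
\end{itemize}

Let $x$ be the number of edges outside the tree plus the number of old vertices
other than the root.
Then $x\le|E(\Gamma)|\le d'$.
Old vertices have positive genus, so also $x\le g-\sum_ug_u$.
Up to a factor $C^N$, the fixed data thus contribute at most a power of $d+1$ with
exponent
\[
n+x+\sum_u\min(d_u,g_u)\le n+\min(d,g).
\]
This proves the theorem.
\end{proof}

For $j=k$ the upper bound in Theorem \ref{thm-main} is Proposition \ref{prop-codim}.
For $j=3g-3+n-k$ it is Theorem \ref{thm-dim}.
The proof of Theorem \ref{thm-main} is complete.

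\section{Concluding Remarks}

Our results can be summarized as follows.
\begin{itemize}
\item[1)]
The logarithm of $\dim R^k(\Mbar_{g,n})$ is given by a single formula for all $g$,
$n$ and $k$, with an error $O(N\log\log N)$ whose order cannot be improved in general.
\item[2)]
A subspace of this size is spanned by explicit bipartite strata,
multiplied by a power of $\kappa_1$.
\item[3)]
The upper bound uses only the relations of Theorem \ref{thm-fp}
and the relations in genus zero.
So all further relations, in the Chow ring or in cohomology,
affect only the error term.
\end{itemize}

Some finer questions are not settled by our estimates.
For $n=0$ and $j$ of order $g/\log g$ or less,
the error term exceeds the main term,
and Theorem \ref{thm-main} gives only an upper bound.
For the total dimension we have proved
\[
C^{-g}\,\frac{g!}{(\log g)^{2g}}\le\dim R^*(\Mbar_g)\le C^g\,g!\,.
\]
We expect that the logarithmic factor can be removed,
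by using strata with vertices of bounded valence in the middle degree.
It would then be interesting to know whether $(\dim R^*(\Mbar_g)/g!)^{1/g}$
has a limit.

\appendix

\section{Table of Notations}

\begin{center}
\begin{tabular}{lll}
\hline
Symbol & Description & Defined in\\
\hline
$N$, $j$ & $g+n$ and $\min(k,3g-3+n-k)$ & \S1.4\\
$Z_{g,n}$ & curves with rational components & \S1.3\\
$\mu(v)$ & the mass $2g_v-2+\val_v$ & \S\ref{sec-pre}\\
$\cB$, $T_\Gamma$ & bipartite graphs and their test cycles & \S\ref{sec-lower}\\
$\cF$, $\sH^*_{g,n}$ & $R\iota_*\bQ$ and its cohomology on $Z_{g,n}$ & \S\ref{sec-flows}\\
$\widetilde Z$ & curves with an acyclic flow & \S4.1\\
$X_G$, $\Phi$ & pieces of $\widetilde Z$ and the path count & \S\ref{sec-reduced}\\
$Y_{a,b}$ & curves with $a$ markings on one component & \S\ref{sec-reduced}\\
$Q_d(g,n)$ & image of $A_d(\Mbar_{0,2g+n})$ & \S5.2\\
\hline
\end{tabular}
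\end{center}

\begin{thebibliography}{99}

\bibitem{ar} V. I. Arnold,
\emph{The cohomology ring of the colored braid group},
Math. Notes 5 (1969).

\bibitem{bcps} J. Bergstr\"om, S. Canning, D. Petersen, J. Schmitt,
\emph{Motivic Euler characteristics of moduli spaces of curves},
arXiv:2610.09694.

\bibitem{om} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White, G. M. Ziegler,
\emph{Oriented Matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem{ca} S. Canning,
\emph{The tautological ring of $\Mbar_{g,n}$ is rarely Gorenstein},
arXiv preprint, 2024.

\bibitem{ck} J. Choi, Y.-H. Kiem,
\emph{Asymptotic distributions of the Betti and Hodge numbers of $\Mbar_{g,n}$},
arXiv:2610.38161.

\bibitem{co} M. Cornalba,
\emph{On the projectivity of the moduli spaces of curves},
J. Reine Angew. Math. 443 (1993).

\bibitem{de} P. Deligne,
\emph{Th\'eorie de Hodge III},
Publ. Math. IH\'ES 44 (1974).

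\bibitem{di} A. Dimca,
\emph{Sheaves in Topology}, Springer, 2004.

\bibitem{eg} J. Ebert, J. Giansiracusa,
\emph{Pontrjagin--Thom maps and the homology of the moduli stack of stable curves},
Math. Ann. 349 (2011).

\bibitem{fp} C. Faber, R. Pandharipande,
\emph{Relative maps and tautological classes},
J. Eur. Math. Soc. 7 (2005).

\bibitem{gp} T. Graber, R. Pandharipande,
\emph{Constructions of nontautological classes on moduli spaces of curves},
Michigan Math. J. 51 (2003).

\bibitem{gv1} T. Graber, R. Vakil,
\emph{On the tautological ring of $\Mbar_{g,n}$},
Turkish J. Math. 25 (2001).

\bibitem{gv2} T. Graber, R. Vakil,
\emph{Relative virtual localization and vanishing of tautological classes on
moduli spaces of curves},
Duke Math. J. 130 (2005).

\bibitem{hp} L. Hainaut, D. Petersen,
\emph{Top weight cohomology of moduli spaces of Riemann surfaces and handlebodies},
arXiv preprint, 2023.

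\bibitem{hz} J. Harer, D. Zagier,
\emph{The Euler characteristic of the moduli space of curves},
Invent. Math. 85 (1986).

\bibitem{ha} B. Hassett,
\emph{Moduli spaces of weighted pointed stable curves},
Adv. Math. 173 (2003).

\bibitem{hv} A. Hatcher, K. Vogtmann,
\emph{Cerf theory for graphs},
J. London Math. Soc. 58 (1998).

\bibitem{ke} S. Keel,
\emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero},
Trans. Amer. Math. Soc. 330 (1992).

\bibitem{mu} D. Mumford,
\emph{Towards an enumerative geometry of the moduli space of curves},
in: Arithmetic and Geometry II, Birkh\"auser, 1983.

\bibitem{ppz} R. Pandharipande, A. Pixton, D. Zvonkine,
\emph{Relations on $\Mbar_{g,n}$ via $3$-spin structures},
J. Amer. Math. Soc. 28 (2015).

\bibitem{pe} D. Petersen,
\emph{The structure of the tautological ring in genus one},
Duke Math. J. 163 (2014).

\bibitem{pt} D. Petersen, O. Tommasi,
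\emph{The Gorenstein conjecture fails for the tautological ring of $\Mbar_{2,n}$},
Invent. Math. 196 (2014).

\bibitem{pi} M. Pikaart,
\emph{An orbifold partition of $\overline M{}_g^n$},
in: The Moduli Space of Curves, Birkh\"auser, 1995.

\end{thebibliography}

\end{document}
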